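\documentclass[a4paper]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{RT}{Regularity Theorem}
\newtheorem*{TCk}{Theorem~$\mathbf{C_k}$}
\newtheorem*{LR}{Morrey--Schauder theorem}

\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Vol}{\mathit{Vol}_g}
\newcommand{\dV}{\,\mathit{dVol}_g}
\DeclareMathOperator{\INT}{Int}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Regularity of extremal measures for Laplace eigenvalues\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Kokarev's regularity theorem for measures that are extremal for a Laplace eigenvalue in a conformal class on a compact surface. The argument uses the min-max principle and linear elliptic theory. It needs neither the perturbation theory of eigenvalues nor the regularity theory of weakly harmonic maps; the latter is replaced by a maximum principle on small disks.
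\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Preliminaries}
Let $M$ be a compact connected surface, with or without boundary, and let $c$ be a conformal class of smooth metrics on it. The Dirichlet integral
$$
D(u)=\int_M\abs{\nabla u}^2\dV
$$
is the same for all $g\in c$, so the Laplace eigenvalues of a metric in $c$ depend only on its volume measure. Following Kokarev~\cite{Ko}, one defines them for any Radon probability measure $\mu$ by
\begin{equation}
\label{minmax}
\lambda_k(\mu,c)=\inf_{\Lambda}\,\sup_{u\in\Lambda\setminus\{0\}}D(u)\Big/\int_Mu^2d\mu,
\end{equation}
where $\Lambda$ runs over the $(k+1)$-dimensional spaces of smooth functions that inject into $L_2(M,\mu)$. A bounded function $\phi$ with $\int\phi\,d\mu=0$ generates the deformation
\begin{equation}
\label{deform}
d\mu_t=e^{t\phi}d\mu\Big/\int_Me^{t\phi}d\mu.
\end{equation}
For $k\geqslant 1$ the measure $\mu$ is {\em $\lambda_k$-extremal} if, for each such $\phi$, one of the relations
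\begin{equation}
\label{extr}
\lambda_k(\mu_t,c)\leqslant\lambda_k(\mu,c)+o(t),\qquad \lambda_k(\mu_t,c)\geqslant\lambda_k(\mu,c)+o(t)
\end{equation}
holds as $t\to 0$. For smooth metrics this notion goes back to Nadirashvili~\cite{Na} and El Soufi and Ilias~\cite{EI}, who related extremal metrics to harmonic maps into spheres. Extremal measures, in contrast, may be singular: the normalised length measure of the boundary of a round disk is an example, see~\cite{Ko}. The main theorem of~\cite{Ko} describes where such singularities can lie. Its proof passes through Kato's perturbation theory~\cite{Kato}, H\'elein's theorem on weakly harmonic maps~\cite{He}, the structure of their branch points, and Sampson's unique continuation theorem~\cite{Sam}. This suggests the following question.

\medskip
\noindent
{\em Can the regularity of an extremal measure be read off from the linear equation satisfied by its eigenfunctions?}

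\subsection{Outline of the results}
We show that it can, and obtain a short proof of the following statement, which is Theorem~$C_k$ in~\cite{Ko}.
\begin{RT}
Suppose that $\mu$ is a $\lambda_k$-extremal measure on $(M,c)$ for which the embedding
\begin{equation}
\label{emb}
\mathcal L=L_2(M,\mu)\cap L_2^1(M,\Vol)\subset L_2(M,\mu)
\end{equation}
is compact, and denote its support by $S$.
\begin{itemize}
\item[(i)] On $\INT S$ the measure $\mu$ has a $C^\infty$-smooth density with respect to $\Vol$. The zeroes of the density are isolated, and are conical singularities of the corresponding conformal metric.
\item[(ii)] If $S\ne M$, then $\mu$ has a non-zero singular part, which is concentrated on $M\setminus\INT S$.
\end{itemize}
\end{RT}
In~\cite{Ko} it is also assumed that $\mu$ is not completely singular; we do not need this. We take the interior in the topology of $M$, so that it may contain points of $\partial M$.

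The proof has three steps. First, we find a map $U$, formed by $\lambda_k$-eigenfunctions, with $\abs{U}=1$ $\mu$-almost everywhere. We do not differentiate the eigenvalues or follow the eigenspaces along the deformation: it is enough to evaluate the Rayleigh quotient on two fixed subspaces. Second, we prove that $U$ is continuous. This is the main step, and it takes two test functions. The compactness of~\eqref{emb} makes the operator $-\Delta-\lambda_k\mu$ positive on small disks, and so $U$ cannot leave a small cap that contains its values on the boundary circle. Third, the central projection of $U$ solves a scalar divergence equation, which gives smoothness. A single $\bar\partial$-argument then yields both the form of the zeroes and unique continuation.

The argument also settles two points that are passed over in~\cite{Ko}. The density there is computed using $\abs{U}=1$ on all of $\INT S$, whereas the separation argument gives this only $\mu$-almost everywhere; continuity closes the gap. Further, in part~(ii) the set $S\setminus\INT S$ may have positive area, which we deal with in Lemma~\ref{level}. No statement from~\cite{Ko} is used. The inputs are standard properties of Sobolev functions and compact operators, and interior regularity for linear elliptic equations.

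We know of no other proof of the theorem in this generality. The closest later results concern {\em maximal} measures. Their regularity under the same compactness hypothesis is due to Karpukhin and Stern~\cite{KS} for $k=1,2$, and to Ambrosio and Siclari~\cite{AS} for all $k$; Vinokurov~\cite{Vi} treats all non-atomic maximisers. These results use competitors with larger support and produce a sphere-valued harmonic map on the whole of $M$. They do not apply to measures that are merely extremal, for which the deformations~\eqref{deform} preserve the support. The first variation is obtained in~\cite{AS} from a quantitative spectral stability theorem, and in~\cite{Vi} from Clarke's subdifferential calculus, see also Petrides and Tewodrose~\cite{PT}.

Several of our tools are borrowed. The separation argument is that of~\cite{Na,EI,Ko}. Positivity on small disks is the defining property of the `good points' of Karpukhin, Nadirashvili, Penskoi, and Polterovich~\cite{KNPP}. Choosing a circle by the Courant--Lebesgue lemma and confining the image by a maximum principle is classical for energy minimisers, see~\cite{HKW,Jo}, and the first half of Lemma~\ref{cont} has a counterpart in Scheven's work on free boundaries~\cite{Sch}. Lemma~\ref{smooth} rests on the well-known conservation law for sphere-valued maps, see~\cite{He}. Lemma~\ref{zeroes} is an instance of the Carleman similarity principle, cf.~\cite{FHS}, and Lemma~\ref{level} is a special case of a theorem of Ambrosio, Ponce, and Rodiac~\cite{APR}. We include the proofs of all these lemmas.

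\subsection{Paper organisation}
In Sect.~\ref{prems} we fix the setting and construct the map $U$. In Sect.~\ref{reg} we study its regularity and prove the theorem. Sect.~\ref{other} contains two remarks on the hypotheses.

\section{Eigenfunctions of extremal measures}
\label{prems}
\subsection{Notation and the spectrum of a measure}
We fix $g\in c$ and write $H$ for $W^{1,2}(M,\Vol)$. As a set it coincides with the space $L_2^1(M,\Vol)$ of functions with square-integrable gradient. By $\norm{\cdot}$ we denote the norm of $L_2(M,\mu)$, and by $D(u,v)$ the Dirichlet form. The space $\mathcal L$ carries the norm $(D(u)+\norm{u}^2)^{1/2}$.

Functions in $H$ are identified with their quasi-continuous representatives, which are unique up to sets of zero capacity. For the embedding~\eqref{emb} to be defined, $\mu$ has to vanish on such sets, and we regard this as part of the hypothesis; see Sect.~\ref{other}. We use two standard facts, see~\cite[Chap.~6]{AH}. An inequality $u\leqslant v$ between functions in $H$ that holds Lebesgue-almost everywhere in an open set holds there quasi-everywhere. A sequence converging in $H$ has a subsequence converging quasi-everywhere. In both cases the conclusion holds $\mu$-almost everywhere.

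\begin{lemma}
\label{spaces}
If the embedding~\eqref{emb} is compact, then $\mathcal L=H$ with equivalent norms. In particular, $H$ embeds compactly into $L_2(M,\mu)$.
\end{lemma}
\begin{proof}
We claim that $\norm{u}\leqslant C\norm{u}_H$ for smooth $u$. Otherwise there are $u_n\to 0$ in $H$ with $\norm{u_n}=1$. A subsequence converges in $L_2(M,\mu)$ by compactness, and converges to zero $\mu$-almost everywhere, which is absurd. By density and Fatou's lemma the bound extends to $H$. Conversely, if $\bar u$ is the mean value of $u$ with respect to $\Vol$, then $\norm{u-\bar u}_H\leqslant CD(u)^{1/2}$ by the Poincar\'e inequality, and $\abs{\bar u}\leqslant\norm{u}+\norm{u-\bar u}\leqslant\norm{u}+CD(u)^{1/2}$.
\end{proof}

Thus the form $\norm{u}^2$ defines a compact self-adjoint operator on $\mathcal L$. It has infinite rank, since $\mu$ has no atoms. By the spectral theorem and the density of smooth functions, the test functions in~\eqref{minmax} may be taken from $H$, and the numbers $\lambda_j(\mu,c)$, $j\geqslant 0$, are the eigenvalues of the problem
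\begin{equation}
\label{eigen}
D(u,\psi)=\lambda\int_Mu\psi\,d\mu\qquad\text{for all }\psi\in H.
\end{equation}
They have finite multiplicities and tend to infinity. As $M$ is connected, they are positive for $j\geqslant 1$. All of this applies to the measures $\mu_t$ as well.

\subsection{Sums of squares}
From now on $\mu$ satisfies the hypotheses of the theorem, $\lambda=\lambda_k(\mu,c)$, and $E$ is the corresponding eigenspace.
\begin{lemma}
\label{squares}
There are $u_1,\ldots,u_\ell\in E$ such that $\sum u_i^2=1$ $\mu$-almost everywhere.
\end{lemma}
\begin{proof}
For a smooth $\phi$ with $\int\phi\,d\mu=0$ set $q_\phi(u)=\int\phi u^2d\mu$. We first show that $q_\phi$ is not positive definite on $E$.

Suppose that it is. For $u\in H$ write $u=u_E+u'$, where $u_E$ is the $L_2(M,\mu)$-orthogonal projection onto $E$. Expanding $q_\phi(u_E+u')$ and applying Young's inequality to the mixed term, we find $a,C>0$ such that
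$$
q_\phi(u)\geqslant 2a\norm{u}^2-C\norm{u'}^2\qquad\text{for all }u\in H.
$$
Let $H_-$ be the span of the eigenfunctions with eigenvalues at most $\lambda$, and let $H_+\subset H$ consist of the functions $L_2(M,\mu)$-orthogonal to the eigenfunctions with eigenvalues below $\lambda$. Then $\dim H_-\geqslant k+1$ and $\mathrm{codim}\,H_+\leqslant k$. The form $Q_0(u)=D(u)-\lambda\norm{u}^2$ satisfies $Q_0(u)=Q_0(u')$, and hence
$$
\pm Q_0(u)\geqslant\gamma\norm{u'}^2\qquad\text{for }u\in H_\pm,
$$
where $\gamma>0$ is the distance from $\lambda$ to the other eigenvalues. Since $d\mu_t/d\mu=1+t\phi+O(t^2)$ uniformly on $M$, we have
$$
Q_t(u):=D(u)-\lambda(1-at)\int_Mu^2d\mu_t=Q_0(u)-\lambda t\left(q_\phi(u)-a\norm{u}^2\right)+O(t^2)\norm{u}^2.
$$
Therefore, for small $s>0$ and all $u\in H_\pm$,
$$
\pm Q_{\mp s}(u)\geqslant(\gamma-C\lambda s)\norm{u'}^2+\left(a\lambda s-O(s^2)\right)\norm{u}^2\geqslant 0.
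$$
By the min-max principle, $\lambda_k(\mu_s,c)\leqslant\lambda(1-as)$ and $\lambda_k(\mu_{-s},c)\geqslant\lambda(1+as)$. This violates both relations in~\eqref{extr}.

Thus, in the finite-dimensional space of quadratic forms on $E$, the linear subspace formed by the $q_\phi$'s misses the open convex cone of positive definite forms. Hence some non-zero linear functional vanishes on the subspace and is non-negative on the cone. It is represented by a positive semi-definite matrix, and diagonalising this matrix we can write it as $q\mapsto\sum q(u_i)$ with non-zero $u_i\in E$. So $\int\phi\sum u_i^2\,d\mu=0$ for all smooth $\phi$ with zero mean value. It follows that $\sum u_i^2$ is a positive constant $\mu$-almost everywhere, and it remains to rescale.
\end{proof}

\section{Regularity via the linear equation}
\label{reg}
\subsection{The main theorem}
Let $U=(u_1,\ldots,u_\ell)$ be the map given by Lemma~\ref{squares}, and put $\nu=\lambda\mu$. By a {\em coordinate at} $x\in M$ we mean a conformal coordinate $z$ with $z(x)=0$ that ranges over a disk, or over the upper half of a disk if $x\in\partial M$. We prove the Regularity Theorem in the following more precise form.
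\begin{TCk}
The map $U$ is continuous on $M$, and $\abs{U}=1$ on $S$. Moreover:
\begin{itemize}
\item[(i)] $U$ is smooth on $\INT S$, and $\nu=\abs{\nabla U}^2\Vol$ there. In a coordinate at any point of $\INT S$ this density has the form $\abs{z}^{2m}\rho(z)$ near the origin, where $m\geqslant 0$ is an integer and $\rho$ is smooth and positive.
\item[(ii)] If $S\ne M$, then the singular part of $\mu$ is non-zero and is concentrated on $S\setminus\INT S$.
\end{itemize}
\end{TCk}

We begin with two consequences of~\eqref{eigen}. For a unit vector $e$ the eigenfunction $u=U\cdot e$ is at most $1$ $\nu$-almost everywhere. Testing with $(u-1)_+$, we see that this function has zero energy. It is therefore constant, and the constant is zero. Thus $\abs{U}\leqslant 1$ on $M$, and the function
$$
w=\tfrac12\left(1-\abs{U}^2\right)
$$
is bounded, non-negative, lies in $H$, and vanishes $\nu$-almost everywhere. Next, testing the equation for $u_i$ with $\psi u_i$ and summing over $i$, we get
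\begin{equation}
\label{key}
\int_M\psi\,d\nu=\int_M\psi\abs{\nabla U}^2\dV-D(w,\psi)\qquad\text{for all bounded }\psi\in H.
\end{equation}

\subsection{Continuity}
\begin{lemma}
\label{cont}
The map $U$ is continuous on $M$, and $\abs{U}=1$ on $S$.
\end{lemma}
\begin{proof}
Outside $S$ the map $U$ is harmonic with the Neumann boundary condition, and so is smooth. Fix $x\in S$, a coordinate at $x$, and $0<\varepsilon<1/3$. Let $B=\{\abs{z}<r\}$ and $\Gamma=\{\abs{z}=r\}$. For all small $r$ we have
\begin{equation}
\label{small}
\int_M\psi^2d\nu\leqslant\varepsilon D(\psi)\qquad\text{for all }\psi\in H\text{ vanishing outside }B.
\end{equation}
Indeed, functions of unit energy whose supports shrink to $x$ converge to zero weakly in $H$, and hence strongly in $L_2(M,\nu)$. Further, for almost every $r$ the trace of $U$ on $\Gamma$ is absolutely continuous and
$$
\frac{(\osc_\Gamma U)^2}{2\pi r}\leqslant\int_\Gamma\abs{\nabla U}^2ds,
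$$
where the integral refers to the Euclidean metric. The right-hand side is integrable in $r$, while $1/r$ is not. So we can choose $r$ such that~\eqref{small} holds, $\osc_\Gamma U\leqslant\varepsilon$, and $\nu(\Gamma)=0$. The two test functions below have zero trace on $\Gamma$, and we extend them by zero outside $B$.

First we show that $U(\Gamma)$ is close to the unit sphere. Let $b=\min_\Gamma w\geqslant 0$, and take $\psi=(b-w)_+$ in $B$. Then $\psi=b$ $\nu$-almost everywhere in $B$, and $D(\psi)=-D(w,\psi)$. By~\eqref{small} and~\eqref{key},
$$
b^2\nu(B)\leqslant\varepsilon D(\psi)\leqslant\varepsilon\int_M\psi\,d\nu=\varepsilon b\,\nu(B).
$$
As $\nu(B)>0$, this gives $b\leqslant\varepsilon$. Hence $\abs{U(y)}\geqslant\abs{U(y)}^2\geqslant 1-2\varepsilon$ at some point $y\in\Gamma$. With $e=U(y)/\abs{U(y)}$, the eigenfunction $u=U\cdot e$ satisfies $u\geqslant 1-3\varepsilon>0$ on $\Gamma$.

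Now we show that the same bound holds in $B$. Take $\psi=(1-3\varepsilon-u)_+$ in $B$. Then $-u\psi\leqslant\psi^2$, and by~\eqref{eigen} and~\eqref{small},
$$
D(\psi)=-D(u,\psi)=-\int_Mu\psi\,d\nu\leqslant\int_M\psi^2d\nu\leqslant\varepsilon D(\psi).
$$
Hence $\psi=0$. Since $\abs{U}\leqslant 1$, we conclude that
$$
\abs{U-e}^2\leqslant 2-2u\leqslant 6\varepsilon\qquad\text{almost everywhere in }B.
$$
Thus every point of $M$ has neighbourhoods on which the essential oscillation of $U$ is arbitrarily small, and $U$ has a continuous representative. The last estimate also shows that $\abs{U(x)}=1$.
\end{proof}

\subsection{Smoothness and the zeroes of the density}
We use the following classical result on scalar linear equations, see~\cite[Chap.~6 and~8]{GT}.
\begin{LR}
Let $v\in W^{1,2}$ be a weak solution of $\DIV(a\nabla v)=0$ in a planar disk, where the function $a$ is measurable and lies between two positive constants. Then $v$ is locally H\"older continuous. If $a\in C^{j,\alpha}_{\mathrm{loc}}$, where $j\geqslant 0$ and $0<\alpha<1$, then $v\in C^{j+1,\alpha}_{\mathrm{loc}}$.
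\end{LR}

In the next two lemmas $\Omega\subset M$ is any open set on which $\abs{U}=1$.
\begin{lemma}
\label{smooth}
The map $U$ is smooth on $\Omega$, and $\nu=\abs{\nabla U}^2\Vol$ there.
\end{lemma}
\begin{proof}
Since $w=0$ on $\Omega$, the formula for $\nu$ follows from~\eqref{key}. Take a coordinate at $x\in\Omega$. By Lemma~\ref{cont}, the eigenfunction $u=U\cdot U(x)$ is greater than $1/2$ on a small set $B=\{\abs{z}<r\}\subset\Omega$. For a smooth $\psi$ supported in $B$, test the equation for $u_i$ with $u\psi$, the equation for $u$ with $u_i\psi$, and subtract:
$$
\int_B\langle u\nabla u_i-u_i\nabla u,\nabla\psi\rangle\dV=0.
$$
The map $V=U/u$ satisfies $u^2\nabla V=u\nabla U-U\nabla u$ and $\abs{V}=1/u$. Hence, in the coordinate $z$,
$$
\DIV\left(\abs{V}^{-2}\nabla V\right)=0,\qquad 1\leqslant\abs{V}\leqslant 2.
$$
If $x\in\partial M$, then $\psi$ need not vanish on $\partial M$, so the even reflection of $V$ solves this equation in the full disk. By the Morrey--Schauder theorem, applied to each component, $V$ is H\"older continuous, and $V\in C^{j,\alpha}_{\mathrm{loc}}$ implies $V\in C^{j+1,\alpha}_{\mathrm{loc}}$. Thus $V$ is smooth, and so is $U=V/\abs{V}$.
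\end{proof}

\begin{lemma}
\label{zeroes}
Near any $x\in\Omega$, either $\nabla U$ vanishes identically, or $\abs{\nabla U}^2=\abs{z}^{2m}\rho(z)$ in a coordinate at $x$, where $m\geqslant 0$ is an integer and $\rho$ is smooth and positive.
\end{lemma}
\begin{proof}
By Lemma~\ref{smooth} and its proof, $U$ is a smooth solution of the Euclidean equation $-\Delta U=\abs{\nabla U}^2U$ in a full disk, after even reflection if $x\in\partial M$. For the column vector $F=\partial_zU$ this reads
$$
\partial_{\bar z}F=-\abs{F}^2U=-AF,\qquad\text{where }A=U\bar F^{\,T}.
$$
Let $0\leqslant\chi\leqslant 1$ be a smooth function, supported in $\{\abs{z}<r\}$ and equal to $1$ near the origin. Consider the equation
$$
G=I+\frac{1}{\pi z}*(\chi GA)
$$
for a bounded continuous matrix function $G$ on $\mathbf C$. The operator $G\mapsto(\pi z)^{-1}*(\chi GA)$ has norm at most $2r\sup\abs{A}$. So for small $r$ the Neumann series gives a solution with $\abs{G-I}<1$. This $G$ is invertible, and it is smooth since it solves the linear elliptic system $\partial_{\bar z}G=\chi GA$. Near the origin $\partial_{\bar z}(GF)=GAF-GAF=0$. Hence either $F\equiv 0$ there, or $F=z^mG^{-1}h$ with $h$ holomorphic and $h(0)\ne 0$.
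\end{proof}

\subsection{The Laplacian on a level set}
The last lemma is needed only in part~(ii), and only when $S\setminus\INT S$ has positive area.
\begin{lemma}
\label{level}
Let $v$ be a continuous function on a planar domain whose distributional Laplacian is a locally integrable function $h$. Then $h=0$ almost everywhere on the set $\{v=0\}$.
\end{lemma}
\begin{proof}
Let $B_r$ be the disk of radius $r$ about the origin. We use the estimate
\begin{equation}
\label{int}
\norm{f}_{L_2(B_1)}\leqslant C\left(\norm{f}_{L_1(B_2)}+\norm{\Delta f}_{L_1(B_2)}\right).
\end{equation}
To see it, subtract from $f$ the logarithmic potential of $\Delta f|_{B_2}$, whose kernel is locally square-integrable, and apply the mean value property to the harmonic remainder.

It suffices to show that $h(0)=0$ when the origin is a density point of $\{v=0\}$ and a Lebesgue point of $h$. Put $v_r(z)=r^{-2}v(rz)$ and $N(r)=\norm{v_r}_{L_1(B_1)}$, so that $\norm{v_r}_{L_1(B_2)}=16N(2r)$. As $r\to 0$, the functions $\Delta v_r=h(rz)$ converge to $h(0)$ in $L_1(B_2)$, and the area of $\{v_r\ne 0\}\cap B_1$ tends to zero. The Cauchy--Schwarz inequality and~\eqref{int} give
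$$
N(r)\leqslant\delta(r)\left(N(2r)+1\right),\qquad\text{where }\delta(r)\to 0.
$$
Choose $r_0$ with $\delta\leqslant 1/2$ on $(0,r_0]$. A bound $N\leqslant K$ on $[r_0,2r_0]$, with $K\geqslant 1$, then extends by induction to $(0,2r_0]$. Consequently $N(r)\to 0$. So $\Delta v_r\to 0$ in $B_1$ in the sense of distributions, and $h(0)=0$.
\end{proof}

\subsection{Proof of Theorem~$C_k$}
The first assertion of the theorem is Lemma~\ref{cont}.
\begin{proof}[Proof of part~(i)]
By Lemma~\ref{cont}, we may take $\Omega=\INT S$ in Lemmas~\ref{smooth} and~\ref{zeroes}. The first alternative of Lemma~\ref{zeroes} does not occur, since every neighbourhood of a point of $S$ has positive measure $\nu$.
\end{proof}
\begin{proof}[Proof of part~(ii)]
By part~(i), the singular part of $\mu$ is concentrated on $S\setminus\INT S$. Suppose that it is zero, so that $\nu=f\,\Vol$ with an integrable $f$ vanishing outside $S$. By~\eqref{key}, we have $\Delta_gw=f-\abs{\nabla U}^2$ in $M\setminus\partial M$. Since $w=0$ on $S$, Lemma~\ref{level}, applied in conformal charts, shows that $f=\abs{\nabla U}^2$ almost everywhere on $S$. Taking $\psi=1$ in~\eqref{key}, we obtain
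$$
\int_{M\setminus S}\abs{\nabla U}^2\dV=0.
$$
Thus $f=\abs{\nabla U}^2$ almost everywhere on $M$, and~\eqref{key} with $\psi=w$ gives $D(w)=0$. Hence $w\equiv 0$, and Lemmas~\ref{smooth} and~\ref{zeroes} apply with $\Omega=M$. By the latter, the interior of the zero set of $\nabla U$ is closed. It contains the non-empty set $M\setminus S$, and so is all of $M$. Then $\nu=0$, a contradiction.
\end{proof}

\section{Remarks on the hypotheses}
\label{other}

\noindent
{\em 1. Sets of zero capacity.} The convention of Sect.~\ref{prems} excludes none of the measures considered in~\cite{Ko}, where vanishing on sets of zero capacity is listed among the consequences of the compactness of~\eqref{emb}. The conclusion of Lemma~\ref{spaces} is the form in which the hypothesis appears in later work~\cite{GKL,KS,AS}. Some such convention is unavoidable. If $g$ has unit volume and $\mu=\frac12(\Vol+\delta_x)$, then $\lambda_1(\mu_t,c)=0$ for every deformation, because a point has zero capacity. So $\mu$ is trivially $\lambda_1$-extremal, and it has an atom inside its support. Yet every sequence of smooth functions with $D(u)+\norm{u}^2$ bounded has a subsequence converging in $L_2(M,\mu)$.

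\medskip
\noindent
{\em 2. The use of extremality.} Extremality enters only in Lemma~\ref{squares}, and only through smooth generating functions $\phi$. The arguments of Sect.~\ref{reg} apply to any map $U$ whose components solve~\eqref{eigen} with $\lambda>0$ and which has unit length $\mu$-almost everywhere, provided that~\eqref{emb} is compact. In particular, such a map is continuous even when $\mu$ is completely singular.

{\small
\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{AH} Adams,~D.~R., Hedberg,~L.~I. {\em Function spaces and potential theory.} Grundlehren der Mathematischen Wissenschaften, 314. Springer, Berlin, 1996.

\bibitem{APR} Ambrosio,~L., Ponce,~A.~C., Rodiac,~R. {\em Critical weak-$L^p$ differentiability of singular integrals.} Rev. Mat. Iberoam. {\bf 36} (2020), 2033--2072.

\bibitem{AS} Ambrosio,~L., Siclari,~G. {\em A regularity theorem for stationary measures.} arXiv:2606.28211.

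\bibitem{EI} El Soufi,~A., Ilias,~S. {\em Extremal metrics for the first eigenvalue of the Laplacian in a conformal class.} Proc. Amer. Math. Soc. {\bf 131} (2003), 1611--1618.

\bibitem{FHS} Floer,~A., Hofer,~H., Salamon,~D. {\em Transversality in elliptic Morse theory for the symplectic action.} Duke Math. J. {\bf 80} (1995), 251--292.

\bibitem{GT} Gilbarg,~D., Trudinger,~N.~S. {\em Elliptic partial differential equations of second order.} Second edition. Springer, Berlin, 1983.

\bibitem{GKL} Girouard,~A., Karpukhin,~M., Lagac\'e,~J. {\em Continuity of eigenvalues and shape optimisation for Laplace and Steklov problems.} Geom. Funct. Anal. {\bf 31} (2021), 513--561.

\bibitem{He} H\'elein,~F. {\em Harmonic maps, conservation laws and moving frames.} Second edition. Cambridge University Press, Cambridge, 2002.

\bibitem{HKW} Hildebrandt,~S., Kaul,~H., Widman,~K.-O. {\em An existence theorem for harmonic mappings of Riemannian manifolds.} Acta Math. {\bf 138} (1977), 1--16.

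\bibitem{Jo} Jost,~J. {\em Two-dimensional geometric variational problems.} Wiley, Chichester, 1991.

\bibitem{KNPP} Karpukhin,~M., Nadirashvili,~N., Penskoi,~A.~V., Polterovich,~I. {\em Conformally maximal metrics for Laplace eigenvalues on surfaces.} arXiv:2003.02871.

\bibitem{KS} Karpukhin,~M., Stern,~D. {\em Min-max harmonic maps and a new characterization of conformal eigenvalues.} arXiv:2004.04086.

\bibitem{Kato} Kato,~T. {\em Perturbation theory for linear operators.} Second edition. Springer, Berlin, 1976.

\bibitem{Ko} Kokarev,~G. {\em Variational aspects of Laplace eigenvalues on Riemannian surfaces.} Adv. Math. {\bf 258} (2014), 191--239; arXiv:1103.2448.

\bibitem{Na} Nadirashvili,~N. {\em Berger's isoperimetric problem and minimal immersions of surfaces.} Geom. Funct. Anal. {\bf 6} (1996), 877--897.

\bibitem{PT} Petrides,~R., Tewodrose,~D. {\em Critical metrics of eigenvalue functionals via Clarke subdifferential.} arXiv:2403.07841.

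\bibitem{Sam} Sampson,~J.~H. {\em Some properties and applications of harmonic mappings.} Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 11} (1978), 211--228.

\bibitem{Sch} Scheven,~C. {\em Partial regularity for stationary harmonic maps at a free boundary.} Math. Z. {\bf 253} (2006), 135--157.

\bibitem{Vi} Vinokurov,~D. {\em Eigenvalue optimization via a first-variation formula.} arXiv:2606.31869.

\end{thebibliography}
}
\end{document}
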